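# Continuous States Are Prequantum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a closed, simply connected symplectic manifold of dimension at least 4, and $L$ a Kostant–Souriau line bundle on $X$. We classify the unitary representations of $\operatorname{Aut}(L)$ that are continuous when symplectomorphisms converge uniformly and phases converge in measure. Up to representations of the symplectic mapping class group, they are direct sums of Schur functors of the prequantization modules $\mathrm L^2(X,L^k)$. The main step is that every $C^0$-continuous state of the hamiltonian group is continuous *in measure*, and so extends to all measure-preserving transformations. Such states therefore see nothing of symplectic rigidity. The proof rests on a study of localized vectors, which can live neither in codimension 2 nor on a wall with a hole.

## 1 Introduction: The classification problem

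*To select the quantum representations of the group of classical mechanics, one should first know what there is to select from.* That group is $\operatorname{Aut}(L)$, the group of automorphisms of a Kostant–Souriau line bundle $L\to X$ that preserve its connection and hermitian structure. Van Hove [VH] constructed its prequantization representation, and Souriau [So] proposed inequalities that a quantum one should satisfy. Ziegler [Z] showed that prequantization violates them, and turned to Lie subgroups and their localized states. Here we return to the whole group and ask for *all* its representations, under a continuity hypothesis.

**(1.1) Example (prequantum modules).** Let $X$ be closed and connected, with Liouville measure $\mu$. Then $\operatorname{Aut}(L)$ acts unitarily in $\mathcal H_k=\mathrm L^2(X,L^k)$ for $k\neq0$, and in the space $\mathcal H_0$ of functions of mean zero. Given Young diagrams $\lambda=(\lambda^k)_{k\in\mathbf Z}$, almost all empty, we apply the corresponding Schur functors and put
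$$\mathcal H_\lambda=\bigotimes\nolimits_k\mathbf S_{\lambda^k}(\mathcal H_k).$$
These modules ignore the connection. They extend to the group $\mathcal G$ of all *measurable* unitary automorphisms of $L$ that cover an element of $\operatorname{Aut}(X,\mu)$, the group of measure-preserving transformations. We give $\operatorname{Aut}(X,\mu)$ the topology of convergence in measure, and $\mathcal G$ that of convergence in measure on the unit circle bundle.

**(1.2) Definitions.** We topologize $\operatorname{Aut}(L)$ by its embedding in $\operatorname{Homeo}(X)\times\mathcal G$. This is the coarsest topology for which prequantization and the projection to $\operatorname{Homeo}(X)$ are both continuous. We write $\operatorname{Aut}_0(L)$ for the subgroup covering the hamiltonian diffeomorphisms.

For an open set $O$ in any symplectic manifold $X$, let $G_O$ be the group of time 1 flows of time-dependent hamiltonians compactly supported in $O$, and put $G=G_X$. A unitary representation of $G$ is ***$C^0$-continuous*** if it is strongly continuous for uniform convergence on each $G_O$ with $O$ relatively compact.

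**(1.3) Theorem.** *Let $X$ be closed and simply connected, of dimension at least 4. The $\mathcal H_\lambda$ are irreducible and pairwise inequivalent, already under $\operatorname{Aut}_0(L)$. Every continuous unitary $\operatorname{Aut}(L)$-module has the form*
$$\bigoplus\nolimits_\lambda\mathcal M_\lambda\otimes\mathcal H_\lambda ,$$
*where the $\mathcal M_\lambda$ are continuous unitary modules on which $\operatorname{Aut}_0(L)$ acts trivially.*

The substance of this lies in the next result, which needs neither $L$ nor compactness.

**(1.4) Theorem.** *Let $X$ be a simply connected symplectic manifold of dimension at least 4, and $\pi$ a $C^0$-continuous unitary representation of $G$. For each connected, relatively compact open set $\Omega$, the restriction of $\pi$ to $G_\Omega$ extends uniquely to a continuous representation of $\operatorname{Aut}(\Omega,\mu)$. If $X$ is closed, $\pi$ is a direct sum of irreducible modules $\mathbf S_\alpha(\mathcal H_0)$, with $\alpha$ a Young diagram.*

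In particular the first assertion applies to every Darboux ball of every symplectic manifold of dimension at least 4.

Modules like (1.1) go back to Vershik, Gel'fand and Graev [VGG]. Katok [K] proved that $G_\Omega$ is dense in $\operatorname{Aut}(\Omega,\mu)$, and Neretin [N] classified the representations of the latter. The closest precedent is due to Ismagilov [I], who described the representations of volume-preserving diffeomorphism groups *assuming* continuity in measure on balls. Our task is to *prove* that continuity, and for a rigid group.

Rigidity is a real obstacle. A set of tiny measure may contain a lagrangian torus that cannot be moved into a small ball. Also, the hamiltonian group of a ball carries unbounded $C^0$-continuous quasimorphisms [EPP], so it is not boundedly generated by $C^0$-small elements. We get around this by taking weak limits in Hilbert space. The steps are as follows:

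- In §2 we show that a vector localized in codimension 2, or on a wall with a hole, is invariant.
- In §3 we deduce that flows supported in a set of small measure act almost trivially, whatever the shape of that set.
- In §4 we recover $\pi$ from its projections on fixed vectors, and obtain continuity in measure on small balls.
- In §5 we glue the balls and prove (1.4). Only here is the fundamental group of $X$ used.
- In §6 we prove (1.3), draw two consequences, and list what remains open.

The Appendix classifies the representations of $\mathcal G$.

## 2 Localized vectors

Until the end of §5, $X$ and $\pi$ are as in (1.4), and we write $g\varphi$ for $\pi(g)\varphi$. We use four standard facts.

**(2.1)** *Fragmentation* [B]. If open sets $O_i$ have union $O$, the $G_{O_i}$ generate $G_O$.

**(2.2)** *Cutting off.* Let $H_t,H'_t$ be hamiltonians compactly supported in $O$, with flows $g_t,g'_t$, and let $F$ be closed. If they agree near $g_t(F)$ for all $t$, then $g_1'^{-1}g_1\in G_{O\smallsetminus F}$. Indeed $g_t'^{-1}g_t$ has hamiltonian $(H_t-H_t')\circ g'_t$.

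**(2.3)** *Product formula.* The flow of $\sum H_j$ is a uniform limit of products of short flows of the $H_j$. Every element of $G_O$ is a uniform limit of products of autonomous flows in $G_O$.

**(2.4)** *Averaging* [AB]. The projection on the fixed vectors of a group of unitaries is a strong limit of convex combinations of its elements.

**(2.5) Definition.** A vector is ***fixed on*** $O$ if $G_O$ fixes it, and $P_O$ is the projection on such vectors. By (2.1) each $\varphi$ is fixed on a largest open set, whose complement is its ***support***. For compact $Y$ we let $P_Y$ be the increasing limit of the $P_O$ as $O$ shrinks to $Y$.

By (2.4) we have
$$\|P_O\varphi-\varphi\|\leqslant\sup_{g\in G_O}\|g\varphi-\varphi\|\leqslant2\|P_O\varphi-\varphi\|.$$
We often use the following remark. Suppose $\|\varphi_n-\varphi\|\leqslant\varepsilon$, and that each compact subset of $O$ has a neighborhood on which $\varphi_n$ is fixed for large $n$. Then any weak limit point of the $\varphi_n$ is fixed on $O$, so $\|P_O\varphi-\varphi\|\leqslant\varepsilon$.

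In §§2–4 we work in one Darboux chart, with $\dot q=\partial H/\partial p$ and $\dot p=-\partial H/\partial q$. A ***box*** is a product of open intervals with rational endpoints, whose closure lies in the chart.

**(2.6) Proposition.** *Let $V$ be open and $\Sigma$ a finite union of affine subspaces of codimension 2. A vector fixed on $V\smallsetminus\Sigma$ is fixed on $V$.*

*Proof.* By induction we may assume that $\Sigma$ is a single subspace. Let $\varphi$ be the vector, and $g_t$ the flow of some $H\in C_c^\infty(V)$, with speed at most $c$. Fix a neighborhood $V'\Subset V$ of the support of $H$. Cutting off linear hamiltonians gives a continuous family $\tau_a\in G_V$, indexed by small $a\in\Sigma^\perp\cong\mathbf R^2$, which is translation by $a$ near $\overline{V'}$. Then $\varphi_a=\tau_a\varphi$ is fixed on $V'\smallsetminus(\Sigma+a)$.

Fix $t>0$. By (2.2) we have $g_t\varphi_a=g^a\varphi_a$, where $g^a$ is the time $t$ flow of $H$ cut off to within $2ct$ of $\Sigma+a$. If $|a-b|>4ct$, then $g^b$ commutes with $g^a$ and fixes $\varphi_a$. So it fixes $(g^a-1)\varphi_a$, and therefore
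$$(g_t-1)\varphi_a\perp(g_t-1)\varphi_b .$$
Let $\psi_r$ be the mean of $\varphi_a$ over the disc $|a|\leqslant r$. Since the $\varphi_a$ form a compact set, we get
$$\|(g_t-1)\psi_r\|^2\leqslant(4ct/r)^2\sup_a\|(g_t-1)\varphi_a\|^2=o(t^2).$$
Hence $\|(g_1-1)\psi_r\|\leqslant n\|(g_{1/n}-1)\psi_r\|\to0$. Let $r\to0$ and use (2.3). ∎

A symplectic camel cannot pass through a small hole in a wall. For vectors, by contrast, any hole is as good as no wall.

**(2.7) Theorem.** *Let $B$ be a box cut by a coordinate hyperplane $Z$. Either of the following implies that $\varphi$ is fixed on $B$:*

(a) *$\varphi$ is fixed on $B\smallsetminus Z$ and near one point of $B\cap Z$;*

(b) *there is a segment $\gamma\subset B$, crossing $Z$ perpendicularly, such that $P_{Y\cup\gamma}\varphi=\varphi$ for all compact $Y\subset B\smallsetminus Z$.*

*Proof.* We may take $Z=\{p_1=0\}$, and we write $y=(q_2,p_2,\dots)$. In both cases $\varphi$ is fixed on $B\smallsetminus Z$.

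Given a box $B'\Subset B$, put $S_\delta=B'\cap\{|p_1|<\delta\}$. A cut-off translation $\tau_\delta$, tending to 1 with $\delta$, moves $S_\delta$ into $B\smallsetminus Z$. So $\tau_\delta^{-1}\varphi$ is fixed on $S_\delta$, and
$$\varepsilon(\delta):=\sup_{k\in G_{S_\delta}}\|k\varphi-\varphi\|\longrightarrow0 .$$
If $H\in C_c^\infty(B)$ vanishes on $Z$, its flow preserves $Z$. By (2.2) it then acts on $\varphi$ like an element of $G_{S_\delta}$, for every $\delta$. Thus:

**(2.8)** *The flow of any $H\in C^\infty_c(B)$ that vanishes on $Z$ fixes $\varphi$.*

(a): Let $F\subset Z$ be the part of the support of $\varphi$ in $B$. It suffices to show that its complement in $B\cap Z$ is stable under motion along each coordinate axis. For the $q_1$-axis, apply (2.8) to the hamiltonians $p_1\chi$ with $\chi\in C_c^\infty(B)$. The other axes are all alike, so we treat the $q_2$-axis, with unit vector $e$.

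Let $R=J\times R_y\subset Z$ be a small open product of intervals that misses $F$, with $R$ and $R+se$ relatively compact in $B\cap Z$. Let $k$ be the time 1 flow of
$$H=s\,\ell(p_2)\,a(q_1)\,b(y)\,\beta(p_1/\delta).$$
Here $a$ and $b$ are cutoffs, supported in the factors of some $B'\Subset B$, with $ab=1$ near the convex hull of $R\cup(R+se)$. The cutoff $\beta$ equals 1 on $[-\frac12,\frac12]$ and is supported in $(-1,1)$. Finally $\ell$ is a smooth sawtooth: it has period $\eta$, satisfies $|\ell|\leqslant\eta$, and has slope 1 at distance $\geqslant\theta$ from $\eta\mathbf Z$.

Take $\eta$ so small that $|\dot p_1|<\delta/2$. Orbits starting on $Z$ then stay where $\beta=1$, so they keep $q_1$ constant. Those with $q_1\in J$ stay in $Z$. Those starting in $R$ with $\operatorname{dist}(p_2,\eta\mathbf Z)>\theta$ are translated by $se$. So if $V\subset B$ is the set of points projecting into $R+se$, we have
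$$k(F)\cap V\subset\{p_1=0,\ \operatorname{dist}(p_2,\eta\mathbf Z)\leqslant\theta\}.$$
Moreover $\|k\varphi-\varphi\|\leqslant\varepsilon(\delta)$ for all $\theta$. Letting $\theta\to0$, we get a vector within $\varepsilon(\delta)$ of $\varphi$ that is fixed on $V\smallsetminus\{p_1=0,\ p_2\in\eta\mathbf Z\}$. By (2.6) it is fixed on $V$. Letting $\delta\to0$ shows that $\varphi$ is fixed on $V$, as required.

(b): Put the crossing point at the origin, and take boxes $0\in B'\Subset B''\Subset B$. Fix a small $s>0$ and let $Y=\overline{B''}\cap\{|p_1|\geqslant s\}$. Given $\varepsilon$, there is a $\psi$ within $\varepsilon$ of $\varphi$ that is fixed on a neighborhood $O$ of $Y\cup\gamma$. Write $r=|(q_1,y)|$, and choose $\rho$ so that $\{r\leqslant\rho,\ |p_1|\leqslant s\}\subset O\cap B'$.

Let $u$ be smooth and nondecreasing, with $u=0$ on $[0,\frac12]$ and $u=1$ on $[1,\infty)$. Let $w_n$ be odd, with $w_n=1$ on $[\frac1n,\infty)$. Let $k_n$ be the time $s$ flow of
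$$-q_1\,u(r/\rho)\,w_n(p_1)\,\chi,$$
where $\chi\in C_c^\infty(B)$ equals 1 on $B''$. By (2.8), $k_n\varphi=\varphi$.

Where $r<\rho/2$, $k_n$ is the identity. On orbits starting in $B'\cap\{|p_1|>\frac1n\}$, both $q_1$ and $r$ are constant, and $|p_1|$ grows at a speed between $0$ and $1+\sup u'$. If $r\geqslant\rho$ that speed is 1 and $y$ is constant. So for $s$ small, depending only on $B',B'',\gamma$ and $u$, the map $k_n$ sends
$$B'\cap\bigl(\{|p_1|>\tfrac1n\}\cup\{r<\rho/2\}\bigr)$$
into $O$. Thus $k_n^{-1}\psi$ is fixed on this set, and lies within $\varepsilon$ of $\varphi$. A weak limit point satisfies (a) in $B'$, so is fixed on $B'$. Since $\varepsilon$ and $B'$ are arbitrary, we are done. ∎

**(2.9) Remark.** This section used only the continuity of $\pi$ along smooth finite-dimensional families. So under that hypothesis alone, a vector supported on a lagrangian submanifold is invariant under all of $G$, by (2.6). For the full group, then, nontrivial states localized on lagrangians in this sense must be discontinuous. That deleting a set of codimension 2 can remove an obstruction to squeezing is known from [SSVZ, HHO].

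## 3 Sets of small measure

We need two soft lemmas. The first is in the manner of [K], and the second is the simplest case of Gromov's h-principle for isotropic embeddings [G]. If $Q$ is a cube, $\theta Q$ is the concentric cube scaled by $\theta<1$.

**(3.1) Lemma.** *Let a finite set of closed lattice cubes be connected through common faces, and let $W$ be the interior of its union. Every permutation of the cubes is induced by an element of $G_W$ that acts on each $\theta Q$ by a translation.*

*Proof.* It suffices to exchange two adjacent cubes $R\times T$ and $R'\times T$, where $R,R'$ are adjacent squares in some $(q_i,p_i)$-plane. By Moser's theorem, a compactly supported area-preserving map of the open rectangle exchanges $\theta R$ and $\theta R'$ by translations. By Smale's theorem it is hamiltonian. Multiply its hamiltonian by a cutoff on $T$ that equals 1 near $\theta T$. ∎

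**(3.2) Lemma.** *Let $M$ be a simply connected symplectic manifold of dimension at least 4, and $O\subset M$ a nonempty connected open set. Let $\Gamma$ be a finite union of disjoint, properly embedded open arcs, with $\Gamma\smallsetminus O$ compact. Then $k(\Gamma)\subset O$ for some $k\in G_W$, where $W\subset M$ has arbitrarily small measure.*

*Proof.* Deleting arcs preserves the hypotheses on $M$ and $O$. So we can move one arc at a time, in the complement of the others. The arc is homotopic into $O$ by a compactly supported homotopy. In dimension at least 4, general position makes this an isotopy $\gamma_s$.

Away from the region swept out, pick a small Darboux ball in $O$ that meets the arc in a piece of the $q_1$-axis. Deform this piece into the graph $q_2=f(q_1)$ of a small bump function; this sweeps out no symplectic area. Moving on through the graphs $q_2+ip_2=f(q_1)e^{itq_1}$ sweeps out the area $\pm\frac t2\int f^2$. So a suitable $t=t(s)$ cancels the area swept out by $\gamma_s$.

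For the corrected isotopy, the 1-form $\omega(\partial_s\gamma_s,\cdot)$ has integral zero along the arc. Hence it coincides, at the points of the arc, with the differential of a compactly supported function. This hamiltonian generates the isotopy. It can be cut off near the trace of a compact subarc, which is a null set. ∎

For a box $C$ we put
$$e_C(\varphi,\delta)=\sup\{\|g\varphi-\varphi\|:\ g\in G_W,\ W\subset C\text{ open},\ \mu(W)\leqslant\delta\},$$
and we call $\varphi$ ***regular in*** $C$ if this tends to 0 with $\delta$. As $|e_C(\varphi,\delta)-e_C(\psi,\delta)|\leqslant2\|\varphi-\psi\|$, the regular vectors form a closed subspace.

In the next statement only volumes matter.

**(3.3) Proposition.** *Let $\varphi$ be fixed on an open set $O$ with $O\cap C$ connected. Let $A\subset O\cup C$ be open, with*
$$\mu(A\smallsetminus O)\leqslant\delta,\qquad\mu\bigl((C\cap O)\smallsetminus A\bigr)>2\delta>0 .$$
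*Then $\|P_A\varphi-\varphi\|\leqslant e_C(\varphi,6\delta)$.*

*Proof.* Let $A'\subset A$ be compact. It suffices to find a vector within that distance of $\varphi$ which is fixed near $A'$.

Take a fine lattice that tiles $\overline C$. Let $\mathcal A$ be the set of its closed cubes that meet $A'$, and $\mathcal B\subset\mathcal A$ the set of those not contained in $O$. For small mesh, the cubes of $\mathcal B$ lie in $C$ and have total volume less than $2\delta$. We can also pick equally many spare cubes in $(C\cap O)\smallsetminus A'$. After subdividing all cubes, we can connect $\mathcal B$ and the spare cubes by strings of cubes in $C$, of total volume less than $\delta$. Let $W_1$ be the interior of the resulting union, so that $\mu(W_1)<5\delta$.

Put $D_\theta=\bigcup_{Q\in\mathcal A}\theta Q$. Let $\Gamma$ be the union of the segments joining the centers of adjacent cubes of $\mathcal A$. By (3.1), some $h_1\in G_{W_1}$ exchanges the $\theta Q$, $Q\in\mathcal B$, with those of the spare cubes and fixes all others. Then $h_1(D_\theta)\subset O$.

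Now $M=C\smallsetminus h_1(D_\theta)$ is a box minus finitely many disjoint closed cubes, all contained in $O$. So $M$ is simply connected and $O\cap M$ is connected. The set $h_1(\Gamma)\cap M$ consists of disjoint proper arcs, and $h_1(\Gamma)\smallsetminus O$ is a compact subset of $M$. So (3.2) gives $h_2\in G_{W_2}$, with $W_2\subset M$ and $\mu(W_2)<\delta$, such that
$$h_2h_1(D_\theta\cup\Gamma)\subset O .$$
The vector $\psi_\theta=(h_2h_1)^{-1}\varphi$ is fixed near $D_\theta\cup\Gamma$, and lies within $e_C(\varphi,6\delta)$ of $\varphi$.

Let $\psi$ be a weak limit point as $\theta\to1$. Then $P_{D_\theta\cup\Gamma}\psi=\psi$ for every $\theta$. So $\psi$ is fixed on the interior of each cube of $\mathcal A$. By (2.7b) it is fixed across each common face. By (2.6) it is fixed on the whole interior of their union, which contains $A'$. ∎

**(3.4) Theorem.** *Every vector is regular in every box.*

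*Proof.* We first show that if a hyperplane $\{x_1=c\}$ cuts $C$ into two boxes $C^\pm$, and $\varphi$ is regular in both, then $\varphi$ is regular in $C$. Here $x_1$ is any coordinate and $C^+=C\cap\{x_1>c\}$.

Fix $\varepsilon$ and let $S=C\cap\{|x_1-c|<s\}$. A cut-off translation by $2s$ moves $S$ onto a thin subset of $C^+$. So for small $s$, the vector $\varphi_1=P_S\varphi$ is within $\varepsilon$ of $\varphi$. Choose $\delta$ with $12\delta<\mu(S)$ and $e_{C^\pm}(\varphi,6\delta)<\varepsilon$. Let $E\subset C$ be open with $\mu(E)\leqslant\delta$, and put
$$A_1=(E\cap C^+)\cup\bigl(S\cap\{x_1<c+s/2\}\bigr).$$
Apply (3.3) to $\varphi_1$, with $(O,C,A)=(S,C^+,A_1)$. It shows that $\varphi_2=P_{A_1}\varphi_1$ is within $4\varepsilon$ of $\varphi$. Apply it again to $\varphi_2$, with $(O,C,A)=(A_1,C^-,E)$. It shows that $P_E\varphi_2$ is within $13\varepsilon$ of $\varphi$. So $e_C(\varphi,\delta)\leqslant26\varepsilon$, which proves our claim.

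Now let $\varphi$ be arbitrary. Cut $C$ by a fine grid and let $O$ be the union of the open cells. All elements of $G_O$ are uniformly close to 1, so $P_O\varphi$ is close to $\varphi$. But $P_O\varphi$ is regular in each cell, hence in $C$ by induction on the number of cells. As regular vectors form a closed subspace, $\varphi$ is regular. ∎

**(3.5) Corollary.** *Given $\varphi$, $C$ and $\varepsilon$, there is a $\delta$ with the following property. If $h_t$ is the flow of a hamiltonian $H_t$ compactly supported in $C$, and $\sup_t|h_tx-x|\leqslant\delta$ outside a set of measure $\delta$, then $\|h_1\varphi-\varphi\|<\varepsilon$.*

*Proof.* Fix a grid such that $G_O$, as above, moves $\varphi$ by less than $\varepsilon/2$. Let $D$ be the compact set of those $x\in C$ that lie at distance $\geqslant2\delta$ from the walls and satisfy $\sup_t|h_tx-x|\leqslant\delta$. Then $\mu(C\smallsetminus D)\to0$ with $\delta$. Cutting off $H_t$ within $\delta/2$ of the walls and using (2.2), we get $h_1\in G_O\,G_{C\smallsetminus D}$. Now apply (3.4). ∎

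## 4 Continuity in measure on a ball

The last corollary concerns isotopies along which most points move little. We must pass to maps that merely return most points near where they started. We do this by showing that their weak limits are central.

**(4.1) Proposition.** *Let $c_n\in G_C$ tend to 1 in measure, and let $z$ be a weak limit point of the $\pi(c_n)$. Then $z$ commutes with $P_Y$ for every compact connected $Y\subset C$.*

*Proof.* Let $\varphi$ be fixed on a connected neighborhood $O\subset C$ of $Y$. Choose a smaller neighborhood $O'$ with $\mu(O\smallsetminus O')>0$, and put $A_n=c_n^{-1}(O')$. Then $\mu(A_n\,\triangle\,O')\to0$, so (3.3) and (3.4) give $P_{A_n}\varphi\to\varphi$. Each $c_nP_{A_n}\varphi$ is fixed on $O'$, hence so is $z\varphi$. Thus $z$ preserves the range of $P_Y$. The same argument with $c_n^{-1}$ shows that $z^*$ does too. ∎

To recover $\pi$ from these projections we use the principle of the counterflow heat exchanger [MP]. The next lemma is a variant of a theorem of Fritz and Rivera [FR].

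Let $\kappa$ be the representation of $G_C$ in $\mathrm L^2(C)$. For a compact set $Y$ of positive measure, let $E_Y$ be the operator that replaces a function, on $Y$, by its mean over $Y$. If $Y$ is connected, this is the projection $P_Y$ of the representation $\kappa$.

**(4.2) Lemma.** *Let $V\subset C$ be a box and $u\in G_V$. Then $\kappa(u)$ is a strong limit of products of operators $E_Y$, with $Y\subset V$ compact and connected.*

*Proof.* Let $\mathcal S$ be the semigroup of such limits. Any two cubes $Q,Q'\subset V$ can be joined by a segment, so $\mathcal S$ contains $E_{Q\cup Q'}$. Fix a lattice, and let $E$ be the product of the $E_Q$ over its cubes in $V$.

Cut two of these cubes, $Q$ and $Q'$, into $n$ equal subcubes $A_i$ and $B_j$. Apply the operators $E_{A_i\cup B_j}$ in lexicographic order, and call the product $T_n$. Mass starting in $A_i$ performs a random walk from $(i,1)$, in which each step increases one of the two indices with probability $\frac12$. It ends in $Q'$ if it makes $n-i+1$ steps in the first index before making $n$ in the second. By the law of large numbers this has probability tending to 1, uniformly for $i\geqslant\varepsilon n$. Hence $ET_nE\to\kappa(t)E$, where $t$ exchanges $Q$ and $Q'$.

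So $\kappa(\sigma)E\in\mathcal S$ for every permutation $\sigma$ of the cubes. As the mesh tends to 0 we have $E\to1$, and we can choose $\sigma\to u$ in measure [H]. ∎

**(4.3) Proposition.** *An operator that commutes with $P_Y$ for all compact connected $Y\subset C$ commutes with $\pi(G_C)$.*

*Proof.* Let $g_t$ be the flow of some $H\in C_c^\infty(C)$. By (2.3) it suffices to show that $\pi(g_1)$ is a strong limit of products of such $P_Y$. Fix $\varepsilon$ and finitely many unit vectors $\varphi$, and let $\delta$ be given for them by (3.5). Choose $r$ so that $|x'-g_tx|\leqslant3r$ implies $|g_t^{-1}x'-x|\leqslant\delta$ for $0\leqslant t\leqslant1$.

Split $H$ by a partition of unity and apply (2.3). We obtain boxes $V_1,\dots,V_m\subset C$ of diameter less than $r$, and elements $u_i\in G_{V_i}$, such that
$$|u_{i-1}\cdots u_1x-g_tx|\leqslant r\qquad\text{for }\tfrac{i-1}m\leqslant t\leqslant\tfrac im .$$
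Suppose that elements $k_i\in G_{V_i}$ satisfy
$$\Delta_i(k_i):=\int_C|k_ix-u_ix|^2\,d\mu(x)<\eta. \tag{4.4}$$
Concatenate their isotopies into one isotopy $h_t$. If $\eta$ is small enough, depending only on the $u_i$, $r$ and $\delta$, then $|h_tx-g_tx|\leqslant3r$ for all $t$, outside a set of measure $\delta$. Applying (3.5) to $g_t^{-1}h_t$ gives
$$\|k_m\cdots k_1\varphi-g_1\varphi\|<\varepsilon .$$

Expanding the square in (4.4) shows that $\Delta_i(k)$ is an affine, strongly continuous function of $\kappa(k)$, which vanishes at $\kappa(u_i)$. By (4.2) there is a product $E_i$ of operators $E_Y$, $Y\subset V_i$, at which this function is less than $\eta\varepsilon/m$. Let $T_i$ be the corresponding product of the $P_Y$. By (2.4) applied to $\pi\oplus\kappa$, the operator $T_i\oplus E_i$ is a strong limit of means $\pi(\nu_i)\oplus\kappa(\nu_i)$ over finitely supported probability measures $\nu_i$ on $G_{V_i}$.

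Draw the $k_i$ independently from such $\nu_i$, taken close to the limit. By Markov's inequality they all satisfy (4.4), except with probability less than $\varepsilon$. Hence
$$\|\pi(\nu_m)\cdots\pi(\nu_1)\varphi-g_1\varphi\|\leqslant3\varepsilon .$$
In the limit, the same bound holds for $T_m\cdots T_1$. ∎

**(4.5) Theorem.** *Let $\xi$ be fixed on a box $U$. Then $G_U$ acts continuously in measure on the closed span of $G\xi$.*

*Proof.* Take a box $C\supset\overline U$. Let $c_n\in G_U$ tend to 1 in measure, and let $z$ be a weak limit point of the $\pi(c_n)$. By (4.1) and (4.3), $z$ commutes with $\pi(G_C)$. It clearly commutes with $\pi(G_{X\smallsetminus\overline U})$, hence with $\pi(G)$ by (2.1). As $z\xi=\xi$, we get $z=1$ on the span of $G\xi$. So $\pi(c_n)\to1$ there, weakly and therefore strongly. ∎

## 5 From balls to manifolds

As a box $U$ shrinks to a point we have $P_U\to1$. So the subspaces in (4.5) span the whole module. The vectors on which $G_\Omega$ acts continuously in measure form a closed subspace. We may therefore assume that $\pi$ itself is continuous in measure on $G_U$, for one box $U$.

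Call a connected open set $O$ ***good*** if some element of $G$ maps it into $U$. By Katok's Basic Lemma [K], $G_O$ is dense in $\operatorname{Aut}(O,\mu)$, which we abbreviate to $\operatorname{Aut}(O)$. So for good $O$, the restriction of $\pi$ to $G_O$ has a unique continuous extension $\pi_O$ to $\operatorname{Aut}(O)$. By uniqueness, these extensions are compatible with inclusions of good sets and with conjugation by $G$.

**(5.1) Lemma.** *If $O$ and $O'$ are good, then $\pi_O=\pi_{O'}$ on $\operatorname{Aut}(O\cap O')$.*

*Proof.* By continuity and Vitali's covering theorem, it suffices to treat $\sigma\in\operatorname{Aut}(Y)$, where $Y\subset O\cap O'$ is a finite union of disjoint closed balls.

We first claim that $\pi_O(\sigma)$ commutes with $\pi(G_{X\smallsetminus Y})$. Indeed, for each $x\notin Y$ there are a neighborhood $V$ of $x$ and a connected open set $O''\subset O$ that contains $Y$ and misses $V$. Then $\pi_O(\sigma)=\pi_{O''}(\sigma)$ is a limit of elements of $\pi(G_{O''})$, so it commutes with $\pi(G_V)$. The claim follows by (2.1).

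Now connect the balls by a system $\Gamma$ of disjoint arcs in $O\smallsetminus Y$. Since $X\smallsetminus Y$ is simply connected, (3.2) gives $k\in G_{X\smallsetminus Y}$ with $k(\Gamma)\subset O'$. Let $N\subset O\cap k^{-1}(O')$ be a connected neighborhood of $Y\cup\Gamma$. As $k\sigma k^{-1}=\sigma$, we obtain
$$\pi_{O'}(\sigma)=\pi_{k(N)}(\sigma)=\pi(k)\pi_N(\sigma)\pi(k)^{-1}=\pi(k)\pi_O(\sigma)\pi(k)^{-1}=\pi_O(\sigma).\qquad∎$$

So we may write $\tilde\pi(\sigma)$ for any $\sigma$ supported in a good set.

*Proof of (1.4).* Any four points can be moved into $U$ by an element of $G$. By compactness of $\overline\Omega{}^4$, there is therefore a $\rho$ such that any union of four subsets of $\Omega$ of diameter at most $\rho$ lies in a good set. Partition $\Omega$ into Borel sets $A_1,\dots,A_N$ of positive measure and diameter at most $\rho$. Identify each $A_j$, as a measure space, with an interval $[0,\mu(A_j))$.

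Call *atoms of level $n$* the dyadic intervals of length $2^{-n}$ contained in these intervals. Let $\Lambda_n$ be the symmetric group that permutes them by translations. The $\Lambda_n$ increase, and their union $\Lambda$ is dense in $\operatorname{Aut}(\Omega)$ [H].

A symmetric group is presented by its transpositions, with relations that each involve at most four letters. Any four atoms lie in a good set, so the operators $\tilde\pi(t)$ of the transpositions satisfy these relations. They define representations of the $\Lambda_n$. These are compatible, because a transposition of level $n$ is a product of two of level $n+1$ within one good set. We get a representation $\hat\pi$ of $\Lambda$, equal to $\tilde\pi$ on each $\Lambda\cap\operatorname{Aut}(A_i\cup A_j)$.

We show that $\hat\pi$ is continuous. Let $\sigma\in\Lambda$ be close to 1. It moves only a small measure from one block $A_j$ to another. So $\sigma=\sigma'k_1\cdots k_N$, where $k_j\in\Lambda\cap\operatorname{Aut}(A_j)$ is close to 1 and $\sigma'$ has support of small measure. Next, conjugate $\sigma'$ into $\operatorname{Aut}(A_1)$ by a product of involutions of small support, one in each $\Lambda\cap\operatorname{Aut}(A_1\cup A_j)$. Thus $\sigma$ is a product of at most $3N$ factors, each close to 1 in one of the groups $\operatorname{Aut}(A_1\cup A_j)$. On these finitely many groups $\tilde\pi$ is continuous.

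So $\hat\pi$ extends continuously to $\operatorname{Aut}(\Omega)$, and agrees with $\tilde\pi$ on each $\operatorname{Aut}(A_i\cup A_j)$. If $O\subset\Omega$ is good, the groups $\operatorname{Aut}(O\cap(A_i\cup A_j))$ generate a dense subgroup of $\operatorname{Aut}(O)$. Hence $\hat\pi=\pi$ on $G_O$, and by (2.1) on $G_\Omega$. Uniqueness follows from density.

When $X$ is closed we take $\Omega=X$. The last assertion of (1.4) is then Neretin's classification, which is the case of (A.1) where the phases act trivially. ∎

## 6 The group Aut(L)

*Proof of (1.3).* Choose a Borel unitary trivialization of $L$. It identifies $\mathcal G$ with the topological semidirect product $\mathrm L^0(X,\mathrm U(1))\rtimes\operatorname{Aut}(X,\mu)$, where $\mathrm L^0$ is the group of measurable phases. Let $\pi$ be a continuous unitary representation of $\operatorname{Aut}(L)$. Its restriction to $\operatorname{Aut}_0(L)$ extends by continuity to the closure $\overline G$ of that group in $\operatorname{Homeo}(X)\times\mathcal G$.

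This closure contains $\{1\}\times\mathrm L^0$. To see this, take small disjoint balls that nearly fill $X$. Consider a hamiltonian that is supported in them and constant on slightly smaller balls. Its flow is uniformly close to 1 on $X$, and multiplies the fibers over the smaller balls by arbitrarily prescribed constant phases. Such step functions approximate any element of $\mathrm L^0$.

Therefore $\overline G$ also contains the lift with trivial phase of each hamiltonian diffeomorphism. These lifts form a $C^0$-continuous representation of $G$, which extends to $\operatorname{Aut}(X,\mu)$ by (1.4). The commutation relations with $\mathrm L^0$ persist by continuity. So $\pi$ agrees on $\operatorname{Aut}_0(L)$ with a continuous representation $\tilde\pi$ of $\mathcal G$.

The same argument, with Katok's lemma, shows that $\operatorname{Aut}_0(L)$ is dense in $\mathcal G$. So (A.1) gives the first assertion of the theorem, and a decomposition $\tilde\pi=\bigoplus\mathcal M_\lambda\otimes\mathcal H_\lambda$.

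Finally let $g\in\operatorname{Aut}(L)$. As $\operatorname{Aut}_0(L)$ is normal, $\pi(g)$ and $\tilde\pi(g)$ conjugate its image in the same way. So $\varrho(g)=\tilde\pi(g)^{-1}\pi(g)$ commutes with $\tilde\pi(\mathcal G)$. It follows that $\varrho$ is a continuous representation, trivial on $\operatorname{Aut}_0(L)$, which acts in the multiplicity spaces $\mathcal M_\lambda$. ∎

**(6.1) Corollary.** *Under the hypotheses of (1.3), no nonzero continuous $\operatorname{Aut}(L)$-module is quantum in Souriau's sense.*

*Proof.* Let $m$ be the state of a unit vector in a quantum module. Souriau's inequalities [Z, §1] imply that $m(e^{it})=e^{it}$ on the central circle, and that $|m(\exp Z)-1|\leqslant\sup|H|$ whenever $Z$ has hamiltonian $H$. The first condition excludes the empty $\lambda$. Any other $\mathcal H_\lambda$ contains a unit vector built from sections supported in a tiny ball. That ball is displaced by a flow with $\sup|H|<1$, which gives $m(\exp Z)=0$ and contradicts the second condition. ∎

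**(6.2) Corollary.** *Let $X$ be closed and simply connected, of dimension at least 4. Every $C^0$-continuous affine isometric action of its hamiltonian group on a Hilbert space has a fixed point.*

*Proof.* By Schoenberg's theorem, $\exp(-\|g\cdot0\|^2)$ is a continuous state. By (1.4) it is continuous in measure. So $\|g\cdot0\|\leqslant1$ on $G\cap\mathcal U$, for some open neighborhood $\mathcal U$ of 1 in $\operatorname{Aut}(X,\mu)$.

Each element of $\Lambda$ is a product of two involutions, hence of a bounded number of elements with small support. So a power of $\mathcal U$ is dense, and the next power is the whole group. Since $G$ is dense and $\mathcal U$ is open, the same power of $G\cap\mathcal U$ is $G$. The orbit of 0 is therefore bounded, and its circumcenter is fixed. ∎

**(6.3) Remarks.** (a) Some hypothesis on the fundamental group is needed. On the torus $\mathbf R^{2d}/\mathbf Z^{2d}$, hamiltonian diffeomorphisms act $C^0$-continuously in the $\mathrm L^2$ sections of any flat line bundle. Let $\ell(p_1)$ be a sawtooth with slope 1 outside a small set. Its time 1 flow is the identity outside that set, yet it multiplies sections there by the holonomy along $q_1$.

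(b) In dimension 2, Lemma (3.2) fails and braid groups enter [GMS]; see also the examples in [N]. We do not treat surfaces.

(c) We do not know whether (1.3) survives for the finer topology of uniform convergence on the circle bundle. Also, Souriau's definition assumes no continuity, so (6.1) concerns only the continuous part of his problem.

## A Appendix: Representations of measurable automorphisms

Let $X=[0,1)$ and $\mathcal G=\mathrm L^0(X,\mathrm U(1))\rtimes\operatorname{Aut}(X,\mu)$. A phase $f$ acts in $\mathcal H_k$ by multiplication by $f^k$. The representations of $\operatorname{Aut}(X,\mu)$ were classified by Neretin [N], and those of $\mathrm L^0$ by Solecki [Sl]. We include a proof of the combined statement.

**(A.1) Theorem.** *The $\mathcal H_\lambda$ are irreducible and pairwise inequivalent $\mathcal G$-modules. Every continuous unitary $\mathcal G$-module is a direct sum of them.*

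*Proof. Irreducibility.* By Schur–Weyl duality it suffices to show that any intertwining operator
$$T:\mathcal H_{k_1}\otimes\dots\otimes\mathcal H_{k_n}\to\mathcal H_{k'_1}\otimes\dots\otimes\mathcal H_{k'_{n'}}$$
is a linear combination of permutations of the factors. Taking adjoints, we may assume $n'\leqslant n$.

For $A$ of positive measure, let $\mathcal G(A)$ and $\mathcal H_k(A)$ consist of the elements supported in $A$. The $\mathcal H_k(A)$ are nontrivial irreducible $\mathcal G(A)$-modules. For $k\ne0$ this holds because the phases generate $\mathrm L^\infty(A)$ and $\operatorname{Aut}(A)$ is ergodic. For $k=0$ it holds because the module is the closure of an increasing union of irreducible modules of finite symmetric groups. Constant phases show that they are pairwise inequivalent.

Let $A_1,\dots,A_n$ be disjoint. Under $\prod\mathcal G(A_i)$, each $\mathcal H_k$ is the sum of the $\mathcal H_k(A_i)$ and a trivial module. So the irreducible module $\bigotimes\mathcal H_{k_i}(A_i)$ occurs in the target only if $n'=n$, and then once for each permutation matching $k$ with $k'$. On it, $T$ is therefore a combination of these permutations. The coefficients do not change when we shrink the $A_i$ or move them by $\mathcal G$, so they are constant.

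It remains to see that these subspaces span a dense subspace. Cut $X$ into many equal intervals, and deal them out cyclically to $A_1,\dots,A_n$. For $f_i\in\mathcal H_{k_i}$, the functions $n1_{A_i}f_i$ tend weakly to $f_i$. When $k_i=0$, a correction tending to zero puts them in $\mathcal H_0(A_i)$. Their tensor products tend weakly to $\bigotimes f_i$.

*Completeness.* For $\mathbf k\in\mathbf Z^n$ let $\mathcal F_{\mathbf k}=\bigotimes\mathrm L^2(X,L^{k_i})$, and let $\mathcal F$ be the sum over all $n$ and $\mathbf k$. This is a direct sum of modules $\mathcal H_\lambda$. So it suffices to write each continuous state $m$ as $m(g)=\operatorname{Tr}(\varrho g)$, with $\varrho$ a density matrix on $\mathcal F$.

Cut $X$ into $N=2^j$ equal intervals, called sites. The compact groups $\Gamma_N=\mathrm U(1)^N\rtimes\mathfrak S_N$ increase and have dense union in $\mathcal G$. Let $\mathcal F^N_{\mathbf k}\subset\mathcal F_{\mathbf k}$ consist of the step functions that vanish whenever two variables share a site.

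An irreducible $\Gamma_N$-module $\tau$ is induced from a character $(k_1,\dots,k_r,0,\dots,0)$, with all $k_i\neq0$, and an irreducible module of its stabilizer. On the factor $\mathfrak S_{N-r}$ of the stabilizer, this module is given by a Young diagram $\alpha$. Put
$$q(\tau)=\sum k_i^2,\qquad l(\tau)=N-r-\alpha_1 .$$
The module of $\alpha$ has a vector fixed by $\mathfrak S_{\alpha_1}$. So by Frobenius reciprocity $\tau$ embeds in $\mathcal F^N_{\mathbf k}$, where $\mathbf k$ is $(k_1,\dots,k_r)$ followed by $l(\tau)$ zeros. Fix one such embedding for each $\tau$. Then $m(g)=\operatorname{Tr}(\varrho_Ng)$ on $\Gamma_N$, for a density matrix $\varrho_N$ carried by these copies. Write $w_N(\tau)$ for the weight it gives to $\tau$. We now use the continuity of $m$ three times.

First, multiply the sites by independent phases $e^{i\sqrt t\,\zeta}$, with $\zeta$ a standard Gaussian. The mean of $m$ over these elements is $\sum w_N(\tau)e^{-tq(\tau)/2}$.

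Secondly, take a product of uniformly random transpositions, their number being Poisson with mean $t(N-1)$. By Frobenius' formula (see [DS]), the mean transposition acts in the $\mathfrak S_N$-module of a diagram $\beta$ by the scalar
$$\frac{\sum_i\beta_i(\beta_i-2i+1)}{N(N-1)}\leqslant\frac{\beta_1-1}{N-1}.$$
Every $\beta$ occurring in $\tau$ arises by adding $r$ boxes to $\alpha$, so $N-\beta_1\geqslant l(\tau)$. The mean of $m$ over these elements is thus at most $\sum w_N(\tau)e^{-tl(\tau)}$.

For small $t$, both kinds of random element are close to 1 with high probability, uniformly in $N$. So $q$ and $l$ are bounded outside a set of small weight. That is, finitely many $\mathcal F_{\mathbf k}$, independent of $N$, carry all but $\varepsilon$ of $\varrho_N$.

Thirdly, fix a dyadic partition $\mathcal P$ so fine that $\operatorname{Re}m>1-\varepsilon$ on all permutations preserving each of its intervals. Then $\varrho_N$ gives weight at least $1-\varepsilon$ to the vectors fixed by these permutations. In $\mathcal F^N_{\mathbf k}$, these vectors are the $\mathcal P^n$-measurable functions, set to zero where two variables share a site. As $N\to\infty$, this space converges to the finite-dimensional space of $\mathcal P^n$-measurable functions.

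So for large $N$, all but $3\varepsilon$ of $\varrho_N$ lies on a fixed finite-dimensional subspace of $\mathcal F$. As $\varepsilon$ is arbitrary, a subsequence of the $\varrho_N$ converges in trace norm to a density matrix $\varrho$. Then $m(g)=\operatorname{Tr}(\varrho g)$ on every $\Gamma_N$, and hence on $\mathcal G$. ∎
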